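# A Short Proof of the Bounds on the Price of Purity

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who cannot observe the efforts of a team may earn more by inducing a mixed Nash equilibrium than by inducing a pure one. The worst-case ratio between the two utilities is the *price of purity*. Babaioff, Feldman, and Nisan bounded it by $n$ for anonymous and for submodular technologies with $n$ agents. By a separate and much longer analysis, they bounded it by $2$ for two agents and by $3/2$ for two anonymous agents. We derive all of these bounds from one telescoping sum, which gives the stronger bound $(n+1)/2$ for both families, and hence $3/2$ for every two-agent technology. We also recover their bounds for the OR technology, and give a short independent proof that the price of purity of a submodular technology is at most $3$.

## 1. Introduction

We first recall what is known about the gain from mixing in combinatorial agency, and then describe the new proof.

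### 1.1 Background: The Price of Purity

In the combinatorial agency model (Babaioff, Feldman, & Nisan, 2006), each of $n$ agents privately decides whether to work. A "technology" maps the set of working agents to the probability that a joint project succeeds. The principal sees only the outcome, so she motivates the agents by promising payments upon success.

Babaioff, Feldman, and Nisan (2010), henceforth BFN, discovered that she can profit from making the agents randomize, even when there are just two of them. Their main result limits the size of this profit, which they measure by the price of purity (POP). We follow their convention that the agents have identical costs unless stated otherwise.

**Theorem 1.1 (BFN, Theorems 5.5 and 5.6)**

1. *Every anonymous or submodular technology with $n$ agents has $POP\le n$.*
2. *Every technology with two agents has $POP\le 2$, and every anonymous one has $POP\le 3/2$.*

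Later work has concentrated on large teams. Dütting, Ezra, Feldman, and Kesselheim (2025) proved a constant bound for submodular and XOS rewards, even with many actions per agent and coarse correlated equilibria. They use a lemma on scaling contracts, together with a case distinction on whether one agent is dominant. They also showed that for general rewards and costs the gap is unbounded already with four agents. For subadditive rewards, Ezra, Feldman, Molina, and Schlesinger (2026) established that the gap is $\Theta(\sqrt n)$. These results do not imply Theorem 1.1: they do not give its values for small $n$, and an anonymous technology need not be subadditive. The only proof of the full theorem that we know of is the original one.

### 1.2 This Paper: One Sum for All the Bounds

We show that $POP\le (n+1)/2$ for every anonymous or submodular technology (Section 4). This strengthens the first part of Theorem 1.1. It also strengthens the second, since a two-agent technology that is not submodular is supermodular, and then mixing is useless (Section 3).

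The original proof has two pieces. The first is short: it proves the bound $n$ by formulating a sufficient condition and verifying it for each family (BFN, Lemmas 5.3 and C.2, Corollaries C.3 and C.4). Most of the work lies in the second piece, on two agents (BFN, Appendix C.3). There the authors distinguish cases by the success probability with no effort, solve for the value at which the principal switches from one agent to two, treat the two sides of that value separately, and bound the resulting rational functions by differentiation.

We keep the starting point of their first piece: the largest marginal contribution gives a lower bound on the payment in a mixed contract. The new step is to consider the most productive team of *each size*. None of these teams yields more than the optimal pure contract, and the inequalities expressing this fact telescope. The whole second piece then becomes unnecessary, with its cases, its transition value and its calculus.

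Two further results are proved in the appendices, and the main proof depends on neither. One is BFN's theorem on the OR technology. The other is a bound of $3$ for submodular technologies with arbitrary costs.

## 2. Model and Preliminaries

Let $N$ be a set of $n$ agents. Working costs agent $i$ an amount $c_i>0$, and shirking is free. Unless stated otherwise, $c_i=c$ for all $i$. If $T\subseteq N$ is the set of working agents, the project succeeds with probability $t(T)$. As in BFN, $t$ is positive and strictly increasing with respect to inclusion. The *marginal contribution* of agent $i$ is

$$\Delta_i(T)=t(T\cup\{i\})-t(T\setminus\{i\})>0 .$$

The technology is *anonymous* if $t(T)$ depends only on $|T|$. It is *submodular* if every $\Delta_i(T)$ is non-increasing in $T$, and *supermodular* if every $\Delta_i(T)$ is non-decreasing in $T$. BFN also call these two properties decreasing and increasing returns to scale.

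In a mixed profile $q\in[0,1]^n$, each agent $i$ works independently with probability $q_i$. The *support* of $q$ is $S=\{i:q_i>0\}$. If $R\subseteq S$ denotes the random set of working agents, we write

$$t(q)=\mathbb E[t(R)],\qquad \Delta_i(q)=\mathbb E[\Delta_i(R)].$$

The principal values success at $v>0$, and pays agent $i$ an amount $p_i\ge0$ upon success. By working instead of shirking, agent $i$ gains $p_i\Delta_i(q)-c_i$. The cheapest way to make $q$ a Nash equilibrium is therefore to pay $c_i/\Delta_i(q)$ to each $i\in S$ and nothing to the others. The total payment and the principal's utility are

$$P(q)=\sum_{i\in S}\frac{c_i}{\Delta_i(q)},\qquad u(q)=t(q)\,\bigl(v-P(q)\bigr).$$

For the pure profile in which exactly the agents of $T$ work, we write $P(T)$ and $u(T)$. The optimal pure utility is $U=\max_{T\subseteq N}u(T)$. It is positive, since $u(\emptyset)=v\,t(\emptyset)$.

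**Definition 2.1** *The price of purity of a technology is the supremum of $u(q)/U$ over all values $v>0$ and all mixed profiles $q$.*

A profile with empty support is pure, and a profile with $P(q)\ge v$ has $u(q)\le0$. Hence, in every proof below, we fix $v$ and a profile $q$ with support $S$ of size $k\ge1$ and total payment $P=P(q)<v$.

## 3. When Is Mixing Useless?

The following fact and its proof are due to BFN (Theorem 4.2). We need it only for two agents.

**Observation 3.1** *A supermodular technology has $POP=1$.*

*Proof:* Since $R\subseteq S$, we have $t(q)\le t(S)$ and $\Delta_i(q)\le\Delta_i(S)$ for all $i$. Hence $P(S)\le P$ and $u(q)\le u(S)\le U$. □

## 4. Bounding the Gain from Mixing

We begin with the main theorem and its consequence for two agents. We then turn to two families with better bounds.

### 4.1 POP for Anonymous and Submodular Technologies

**Theorem 4.1** *Every anonymous or submodular technology with $n$ agents has $POP\le (n+1)/2$.*

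*Proof:* For $0\le j\le k$, let $t_j$ be the largest success probability of a $j$-element subset of $S$. For $j\ge1$, let $d_j=t_j-t_{j-1}>0$. In a set attaining $t_j$, every member contributes at least $d_j$, because the other members achieve at most $t_{j-1}$ without him. This set is therefore paid at most $jc/d_j$, so $t_j(v-jc/d_j)\le U$. That is,

$$v\le \frac{U}{t_j}+\frac{jc}{d_j}\qquad(1\le j\le k). \tag{1}$$

Let $d_m$ be the largest of $d_1,\dots,d_k$. For $i\in T\subseteq S$, the contribution $\Delta_i(T)$ equals $d_{|T|}$ if $t$ is anonymous, and is at most $\Delta_i(\emptyset)\le d_1$ if $t$ is submodular. Averaging gives $\Delta_i(q)\le d_m$ for all $i\in S$, and so

$$P\ge \frac{kc}{d_m}. \tag{2}$$

Multiplying (1) for $j=m$ by $t_m$ and using (2), we get

$$v\,t_m\le U+\frac mk\,P\,t_m. \tag{3}$$

For $j>m$ we multiply (1) by $d_j$ instead. Since $t_j\ge d_j+d_m\ge 2d_j$, and $c\le Pd_m/k\le Pt_m/k$ by (2), we get

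$$v\,d_j\le \frac U2+\frac jk\,P\,t_m\qquad(m<j\le k). \tag{4}$$

Add (3) and all the inequalities (4). The left sides telescope to $v\,t_k$. Both $1+\frac{k-m}{2}$ and $\sum_{j=m}^k \frac jk$ are at most $\frac{k+1}{2}$, so

$$v\,t_k\le\frac{k+1}{2}\,(U+P\,t_m).$$

Finally, (3) gives $(v-P)\,t_m\le U$, and therefore

$$u(q)\le (v-P)\,t_k\le \frac{k+1}{2}\cdot\frac{(v-P)\,U+P\,(v-P)\,t_m}{v}\le\frac{k+1}{2}\,U .$$

As $k\le n$, the theorem follows. □

**Corollary 4.2** *Every technology with two agents, anonymous or not, has $POP\le 3/2$.*

*Proof:* If $t(\{1,2\})+t(\emptyset)\le t(\{1\})+t(\{2\})$, then $t$ is submodular and Theorem 4.1 applies. Otherwise $t$ is supermodular and Observation 3.1 applies. □

Since $(n+1)/2\le n$, this completes the proof of both parts of Theorem 1.1.

### 4.2 POP for the OR Technology

In the anonymous OR technology, each agent completes a private task with probability $\delta$ if he works and $\gamma$ if he shirks, where $0<\gamma<\delta<1$. The tasks are independent, and one completed task suffices for success. Thus

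$$t(T)=1-(1-\delta)^{|T|}(1-\gamma)^{n-|T|}.$$

BFN's bounds for this family follow from inequality (3), as we show in Appendix A.

**Theorem 4.3 (BFN, Theorem 5.7)** *The anonymous OR technology satisfies the following.*

1. *$POP\le\frac{1-(1-\delta)^n}{\delta}\le n-(n-1)\delta$. The POP tends to $1$ as $n\to\infty$ with $\gamma,\delta$ fixed, and as $\delta\to1$ with $n$ fixed.*
2. *If $\delta=1-\gamma$, then $POP\le 2/\sqrt3=1.154\ldots$, and the POP tends to $1$ as $\gamma\to0$ or $\gamma\to1/2$.*

### 4.3 POP for Large Submodular Teams

For large submodular teams, the constant bound of Dütting et al. (2025) is better than any linear bound. In the present model, which is narrower than theirs, such a bound also has a short proof (Appendix B). It requires no scaling of the contract and no separate treatment of a dominant agent.

**Theorem 4.4** *Every submodular technology, with arbitrary costs, has $POP\le3$.*

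## 5. Conclusions and Open Problems

The linear bounds and the two-agent bounds on the price of purity come from a single inequality, obtained by comparing a mixed contract with the best team of each size.

We do not claim that any of the bounds is tight. The largest price of purity exhibited by BFN is about $1.0233$, for two submodular agents, which leaves considerable room below both $3/2$ and $3$. It would also be interesting to decide whether a constant bound holds for all anonymous technologies.

## Appendix A. The OR Technology

*Proof of Theorem 4.3:* An agent's marginal contribution is $\delta-\gamma$ times the probability that all other agents fail, so the technology is submodular. It is also anonymous, so $d_1\ge d_2\ge\cdots$, and we may take $m=1$ in (3). This gives $(v-P)\,t_1\le U$. Since $u(q)\le(v-P)\,t(N)$, we obtain BFN's estimate

$$POP\le\rho:=\frac{t(N)}{t_1}=\frac{1-(1-\delta)^n}{1-(1-\delta)(1-\gamma)^{n-1}}.$$

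Part 1 now follows as in their paper. The denominator is at least $\delta$, so

$$\rho\le\frac{1-(1-\delta)^n}{\delta}=\sum_{j=0}^{n-1}(1-\delta)^j\le n-(n-1)\delta .$$

The last expression tends to $1$ as $\delta\to1$, and $\rho$ itself tends to $1$ as $n\to\infty$.

For part 2, let $\gamma+\delta=1$. We may assume $n\ge2$, since $\rho=1$ for $n=1$. Then $t_1\ge1-\gamma\delta$, and

$$t(N)-t_1=\gamma(\delta^{n-1}-\gamma^{n-1})=\gamma(\delta-\gamma)\sum_{j=0}^{n-2}\gamma^j\delta^{n-2-j}\le\gamma(\delta-\gamma),$$

because the sum is at most $(\gamma+\delta)^{n-2}=1$. Hence

$$\rho\le1+\frac{\gamma(\delta-\gamma)}{1-\gamma\delta}=\frac{1-\gamma^2}{1-\gamma+\gamma^2}.$$

This tends to $1$ as $\gamma\to0$ or $\gamma\to1/2$. It is at most $2/\sqrt3$ because

$$4(1-\gamma+\gamma^2)^2-3(1-\gamma^2)^2=(1-4\gamma+\gamma^2)^2\ge0. \qquad\square$$

## Appendix B. Large Submodular Teams

The proof borrows two ideas. Maximizing a potential and comparing the maximum with its expectation at equilibrium is the method of Dütting et al. (2025). Weighting agents by the square roots of their costs is due to Dütting, Ezra, Feldman, and Kesselheim (2023), and was refined by Feldman, Schlesinger, and Shani (2026) to approximate optimal pure contracts. Here we make the potential quadratic in these weights, so that its maximizer automatically costs no more than the mixed contract.

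*Proof of Theorem 4.4:* Let $M=\max\{t(T):P(T)\le P\}$. Then $(v-P)M\le U$, so it suffices to prove $t(q)\le3M$. Define

$$w(T)=\sum_{i\in T}\sqrt{c_i},\qquad \pi(T)=\frac{1}{2P}\Bigl(w(T)^2+\sum_{i\in T}c_i\Bigr),$$

and let $T$ maximize $t-\pi$ over all subsets of $N$. Every $i\in T$ satisfies

$$\Delta_i(T)\ge\pi(T)-\pi(T\setminus\{i\})=\frac{\sqrt{c_i}\,w(T)}{P},$$

so he is paid at most $P\sqrt{c_i}/w(T)$. Summing gives $P(T)\le P$, and hence $t(T)\le M$. For the random set $R$ of working agents under $q$, the choice of $T$ now gives

$$t(q)-\mathbb E[\pi(R)]\le t(T)-\pi(T)\le M. \tag{5}$$

It remains to bound $\mathbb E[\pi(R)]$. For $i\in S$, write $c_i=p_i\Delta_i(q)$, so that $\sum_{i\in S}p_i=P$. By submodularity, $\Delta_i(q)\le\Delta_i(\emptyset)$. Hence $P(\{i\})\le p_i\le P$, and so $\Delta_i(q)\le t(\{i\})\le M$. This bound and the Cauchy–Schwarz inequality give, respectively,

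$$\sum_{i\in R}c_i\le PM,\qquad w(R)^2\le P\sum_{i\in R}\Delta_i(q).$$

Since $\Delta_i(R)$ is independent of the event $i\in R$,

$$\mathbb E\sum_{i\in R}\Delta_i(q)=\mathbb E\sum_{i\in R}\Delta_i(R)\le\mathbb E[t(R)]=t(q).$$

The inequality holds by submodularity: if the members of $R$ are removed one at a time, the removal of $i$ lowers $t$ by at least $\Delta_i(R)$. Thus $\mathbb E[\pi(R)]\le (t(q)+M)/2$, and (5) yields $t(q)\le3M$. □
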